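# GOE Level Spacings of Deterministic Classical Action Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laprise *et al.* conjectured from numerical data that action matrices of time-reversal invariant K-systems have GOE level fluctuations, and proposed this as a test for classical chaos. We consider the matrix of least actions above a cutoff $T$ between $N$ prescribed points. For free motion on almost every negatively curved closed surface, we prove that a single such matrix has GOE spacing statistics for all but a vanishing fraction of cutoffs $T\ge C\log N$. No trajectories are sampled and no spectra are superimposed. We also prove that the same rule gives GOE statistics for typical integrable systems on the torus when $T\ge N^C$. Thus the conjectured universality holds for typical members of a basic class of K-systems, but it does not characterize chaos.

*Introduction.* The Bohigas–Giannoni–Schmit conjecture [1] relates the energy levels of time-reversal invariant chaotic systems to the Gaussian orthogonal ensemble (GOE). Laprise *et al.* [2] proposed a classical counterpart, in which the Hamiltonian is replaced by the matrix of actions of trajectories between $N$ points. They found Wignerian spacings numerically for the stadium and an anharmonic oscillator, and conjectured GOE fluctuations for time-reversal invariant K-systems. Further billiards were studied in [3]. The explanation offered there is that each matrix element obeys a central limit theorem. This leaves open the joint law of the elements, which determines the spectrum.

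We know of no published proof of the conjecture for any system. The closest rigorous result is that of Adhikari and Lemm [4], who proved GUE universality for matrices filled with values along an orbit of the doubling map. The elements of an action matrix instead solve $N(N+1)/2$ boundary value problems for one Hamiltonian.

Here we fix a deterministic rule for choosing among the solutions, and prove GOE spacing statistics for almost every negatively curved surface. We then show that integrable systems can have the same statistics.

Several ingredients have a history. Asymptotic counts of geodesic arcs are due to Margulis and to Pollicott and Sharp [5], and our uniform version follows the mixing method of [6]. Poisson statistics for lengths were observed numerically in dispersing billiards [7], and proved by Sinai and Major for lattice points near rough random curves [8]. That independent displacements produce a Poisson process goes back to Dobrushin [9]. Perturbations that separate or decorrelate periodic orbits appear in [10].

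*Action matrix and spacing statistics.* For a free particle of unit speed, the action of a trajectory $\gamma$ is proportional to its length $\ell_\gamma$, and we identify the two. Trajectories are unoriented. Given points $x_1,\dots,x_N$, define the symmetric matrix

$$\Sigma_{ij}(T)=\min\{\ell_\gamma:\ \gamma\text{ joins }x_i\text{ and }x_j,\ \ell_\gamma\ge T\}.\tag{1}$$

We unfold its eigenvalues $\lambda_1\le\dots\le\lambda_N$ by the local mean spacing:

$$s_k=2n_0\,\frac{\lambda_{k+1}-\lambda_k}{\lambda_{k+n_0}-\lambda_{k-n_0}},\qquad n_0=\lfloor\sqrt N\rfloor,\quad n_0<k\le N-n_0,$$

with $0/0=0$. Let $\mathcal D_r(\Sigma)\le2$ be the bounded-Lipschitz distance between the empirical law of $(s_k,\dots,s_{k+r-1})$ and the law of $r$ consecutive spacings in the GOE bulk limit [11]. For $r=1$ the latter is the Gaudin–Mehta distribution.

Let $(\mathcal M,g_0)$ be a smooth closed surface. A probability law $\mathsf P$ on $C^8(\mathcal M)$ is *admissible* if, for some $s\ge2$ and all smooth $u$,

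$$\|\mathsf P(\cdot-u)-\mathsf P\|_{TV}\le C\|u\|_{C^s}.\tag{2}$$

An example is a Gaussian law with smooth mean and covariance any positive multiple of $(1-\nabla^2)^{-s}$, with $s\ge10$ even. It charges every open set. We use the same definition for functions on a circle.

**Theorem 1.** *For each $N$, fix points $x_1,\dots,x_N\in\mathcal M$ at mutual distances at least $N^{-a_0}$, where $a_0$ is a constant. Let $\mathsf P$ be admissible. For $\mathsf P$-almost every $f>0$ such that $f^2g_0$ is negatively curved, there is $C_f$ such that, for every $r$,*

$$\lim_{N\to\infty}\ \sup_{t\ge C_f\log N}\ \int_t^{t+1}\mathcal D_r(\Sigma(T))\,dT=0 .$$

These geodesic flows are time-reversal invariant K-systems. Once $f$ is chosen, nothing in the statement is random.

For an integrable comparison, take $\mathbb R^2/\mathbb Z^2$ with Lagrangian $F(\dot x)^2/2$. Here $F(v)=|v|f(\arg v)$, and $f>0$ is $\pi$-periodic with $f+f''>0$. The system is time-reversal invariant and conserves both momenta. A trajectory with displacement $v$ has length $F(v)$.

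**Theorem 2.** *Let $\log f$ have an admissible law on $\mathbb R/\pi\mathbb Z$, conditioned on the event $f+f''>0$, assumed to have positive probability. Independently, take independent uniform points $x_i$ and a uniform $T\in[\tau,2\tau]$. There is $C$ such that, for every $r$, $\mathcal D_r(\Sigma(T))\to0$ in probability as $N\to\infty$ with $\tau\ge N^C$.*

To prove Theorem 1, we perturb the metric twice, by amounts too small to change its law appreciably. The first perturbation regularizes the density of lengths almost down to their mean spacing. The second makes the elements of (1) nearly independent. A positivity argument then removes both perturbations.

*Trajectories on a negatively curved surface.* Let $X$ be the universal cover, $\Gamma$ the deck group and $h$ the topological entropy.

**Lemma 1.** *For a negatively curved $C^8$ metric there are $b,C>0$ and a positive continuous function $c(\cdot)$ on $\mathcal M$ such that, for all $x,y,p\in X$ and $t\ge1$:*

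*(a)* $\ \big|\#\{z\in\Gamma y:d(x,z)\le t\}-c(x)c(y)e^{ht}/h\big|\le Ce^{(h-b)t}$.

*(b) If $e^{-bt}\le\epsilon\le1$, at most $C\epsilon e^{ht}$ points $z\in\Gamma y$ satisfy both $d(p,[x,z])\le1$ and $d(x,z)-d(x,p)\in[t,t+\epsilon]$.*

*Proof.* Rescale so that the curvature is at most $-1$. Let $(a|a')_p$ be the Gromov product. The function $D_p(a,a')=e^{-(a|a')_p}$ obeys the triangle inequality on $\bar X=X\cup\partial X$ [12]. Put $B_\xi(p,z)=\lim_{a\to\xi}[d(p,a)-d(z,a)]$.

The Patterson–Sullivan measures have full support and satisfy $d\mu_p=e^{-hB_\xi(p,z)}d\mu_z$. The measure of maximal entropy is

$$dm=D_p(\xi^-,\xi^+)^{-2h}\,d\mu_p(\xi^-)\,d\mu_p(\xi^+)\,dt,$$

and a ball of radius $t$ contains $O(e^{ht})$ orbit points [6]. Normalize $m$ to mass one on $T^1\mathcal M$ and set $c(p)=\mu_p(\partial X)$. By Dolgopyat's theorem [13], $m$-correlations of Hölder functions decay exponentially, with a bound proportional to the product of their Hölder norms.

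Let $\chi$ be a smooth even probability density, positive exactly on $(-1,1)$, and let $\chi_\epsilon=\epsilon^{-1}\chi(\cdot/\epsilon)$. Let $\omega$ be bounded and $D_p$-Lipschitz on $\bar X$, with fixed bounds. We claim that, for some $b_0>0$,

$$\sum_{z\in\Gamma y}e^{-hd(p,z)}(\chi_\epsilon*\chi_\epsilon)\big(d(p,z)+\omega(z)-t\big)=c(p)c(y)+O(\epsilon^{-4}e^{-b_0t}).\tag{3}$$

For $a\in\bar X$, let $k_p(\xi,a)$ be $(D_p(\xi,a)-\frac12)_+$ divided by its $\mu_p$-integral in $\xi$. That integral is bounded below, by considering a neighborhood of the boundary point opposite to $a$. For a unit vector with base point $o$ and endpoints $\xi^\pm$, define

$$\begin{aligned}\Phi&=D_p(\xi^-,\xi^+)^{2h}\,k_p(\xi^-,\xi^+)\,\chi_\epsilon\big(B_{\xi^+}(p,o)+\omega(\xi^+)\big),\\ \Psi_z&=D_z(\xi^-,\xi^+)^{2h}\,k_z(\xi^+,\xi^-)\,\chi_\epsilon\big(B_{\xi^-}(z,o)\big).\end{aligned}$$

These functions are supported within bounded distance of $p$ and $z$. They have integrals $c(p)$ and $c(z)$, and Hölder norms $O(\epsilon^{-2})$.

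Write $d=d(p,z)$. Integrating along the flow and changing the base point of one measure, their correlation at time $t$ equals

$$e^{-hd}\!\iint k_p(\xi^-,\xi^+)k_z(\xi^+,\xi^-)\Big[\tfrac{D_z(\xi^-,\xi^+)}{D_z(p,\xi^+)}\Big]^{2h}(\chi_\epsilon*\chi_\epsilon)\big(d'+\omega(\xi^+)-t\big)\,d\mu_p(\xi^-)\,d\mu_z(\xi^+),$$

where $d'=d+2\log[D_p(\xi^-,z)/D_p(\xi^-,\xi^+)]$. Compare the integrand with

$$k_p(\xi^-,z)\,k_z(\xi^+,p)\,(\chi_\epsilon*\chi_\epsilon)(d+\omega(z)-t).$$

On the support of either, $d=t+O(1)$, and $D_p(\xi^+,z)$ and $D_z(\xi^-,p)$ are $O(e^{-t})$. So they differ by $O(\epsilon^{-2}e^{-t})$. In the second expression each factor $k$ integrates to one. Summing over $z$ and applying exponential mixing on $T^1\mathcal M$ proves (3).

For (a), take $\omega=0$ and $\epsilon=e^{-b_0t/10}$. Multiply (3) at time $t'$ by $e^{ht'}$ and integrate over $[t/2,t\pm2\epsilon]$. For (b), take $\omega(z)=\max\{2\log D_p(x,z),-C_0\}$ with $C_0$ large. The points in question satisfy $d(p,z)+\omega(z)=d(x,z)-d(x,p)$, so each contributes at least a constant times $e^{-ht}/\epsilon$ to (3). ∎

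Fix an integer $A$. Let $\mathcal G$ consist of those $f\ge1/A$ with $\|f\|_{C^8}\le A$ and curvature at most $-1/A$ for which Lemma 1 holds with $b=1/A$, $C=A$ and $h,c(\cdot)\in[1/A,A]$. It suffices to prove Theorem 1 on each such set. From now on $f\in\mathcal G$, constants are uniform on $\mathcal G$, and $t$ is a large integer. We write $Y\lesssim Z$ for $Y\le t^CZ$.

Let $\delta$ be small. Two trajectories are *close* if they have tangent lines within distance $\delta^{1/2}$ in the projectivized tangent bundle. A trajectory is *recurrent* if two different deck translates of a lift, prolonged by length one at both ends, have tangent lines within $\delta^{1/4}$.

**Lemma 2.** *There are $\beta\in(0,1]$ and $c_1>0$ such that, when $\log(1/\delta)\le c_1t$, the trajectories between any two points $x,y$ satisfy the following.*

*(a) Let $I\subset[t-1,t+2]$ be an interval with $e^{-bt/4}\le|I|\le1$. The number with length in $I$ that are close to a given trajectory $\gamma_0$ of length at most $2t$ is $\lesssim\delta^\beta|I|e^{ht}$.*

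*(b) The number of recurrent ones with length in $[t-1,t+2]$ is $\lesssim\delta^\beta e^{ht}$.*

*Proof.* Put $L=c\log(1/\delta)$, with $c$ so small that geodesics at phase space distance $\delta^{1/4}$ remain within $\delta^{1/8}$ for time $10L$ in both directions. In each case we gain a factor $e^{-hL}$.

(a) Orient $\gamma$ so that the encounter occurs in its first half, at time $n+O(1)$ with $n$ an integer. Fix $n$, the nearest integer time on $\gamma_0$, and the relative orientation. This gives $O(t^2)$ choices. There are $O(e^{hn})$ possible lifts of $\gamma_0$. Following that lift for a further time $L$ gives a point $p$ within distance one of $\gamma$, at distance $n+L+O(1)$ from its start. Lemma 1(b) leaves $O(|I|e^{h(t-n-L)})$ endpoints.

(b) Work in $X$. We have $\gamma(t_2+v)\approx g\gamma(t_1\pm v)$ for $|v|\le10L$, with $g\ne1$ and error at most $\delta^{1/8}$. After reversing $\gamma$ if necessary, $t_2\ge\max(t_1,\ell_\gamma/2)$.

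With the minus sign, $t_2-t_1>20L$, since otherwise $g$ would almost fix $\gamma((t_1+t_2)/2)$. With the plus sign, $t_2-t_1$ is bounded below because $g$ moves every point a definite distance. If $t_2-t_1<L$, iterate the relation $O(L)$ times, replacing $g$ by a power, so that $t_2-t_1\in[L,2L]$. The error remains below one for $|v|\le2L$.

In all cases, with $n=t_2-L-1$, the piece $\gamma[n,n+L]$ stays within distance one of a translate of a piece of $\gamma[-L-2,n]$. Fix the integer parts of the times and the sign. Locating $\gamma(n)$ within $O(1)$ requires $O(e^{hn})$ choices. By convexity, this locates $\gamma[0,n]$ within $O(1)$. It also fixes the initial direction within $e^{-cn}$, and hence locates $\gamma[-L-2,0]$ if $c_1$ is small. There remain $O(1)$ choices for the translation, which locates $\gamma(n+L)$, and $O(e^{h(t-n-L)})$ choices for the endpoint. ∎

*Independence of the action matrix elements.* Split $\mathcal G$ into $O(t)$ classes $\mathcal G_\nu=\{f:\lfloor ht\rfloor=\nu\}$, and put

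$$Q=e^{qt},\quad\delta=Q^{-100/\beta},\quad\eta=\delta^{s+10},\quad\Delta=e^{-\nu},\quad\eta'=Q^{30}\Delta\,\delta^{-1/2}.$$

Thus $\Delta$ is comparable to the mean spacing of lengths. Choose $q=q(A,s)>0$ so small that Lemma 2 applies and $\eta\delta^2\ge e^{-bt/8}$. Then $\eta'\le e^{-bt/2}$. We may assume $a_0\ge4$, and we consider $N\le Q^{1/a_0}$.

Take a maximal $\delta$-separated set $\{p_m\}$ for $g_0$. Put $\psi_m(x)=\psi(d_0(x,p_m)/\delta)$, where $\psi\ge0$ is smooth, equals one on $[0,2]$ and vanishes beyond $3$. For a coefficient vector $y$, let $u_y=\sum y_m\psi_m$. Let $\ell_\gamma(y)$ be the least length in the homotopy class of $\gamma$ for the metric $(f+u_y)^2g_0$. Define vectors

$$a_\gamma=\Big(\int_\gamma\psi_m\,ds_0\Big)_m,\qquad e_\gamma=a_\gamma/|a_\gamma| .$$

**Lemma 3.** *For trajectories with lengths between $\delta$ and $2t$:*

*(a) $c\delta\ell_\gamma\le|a_\gamma|^2\le C\delta t^2$. If $\gamma,\gamma'$ are not close, then $0\le\langle a_\gamma,a_{\gamma'}\rangle\lesssim\delta^{3/2}$.*

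*(b) If $\gamma\ne\gamma'$ are nonrecurrent, join points $x_i$, and have lengths at least one, then $0\le\langle e_\gamma,e_{\gamma'}\rangle\le1-Q^{-2}$.*

*(c) $\ell_\gamma(y)=\ell_\gamma+\langle a_\gamma,y\rangle+R_\gamma(y)$, where $R_\gamma(0)=0$ and $R_\gamma$ is $\delta^5$-Lipschitz on $|y|\le2\eta\delta^{-2}$.*

*Proof.* (a) The kernel $\sum\psi_m(x)\psi_m(x')$ is nonnegative and bounded. It is at least one at distances below $\delta$ and vanishes beyond $6\delta$. This gives the norm bounds.

Now take two lifted segments of length at most one. By convexity, the times at which one is within $C\delta$ of the other form an interval. If its length is $l$, the segments have tangent lines within $C\delta/l$. So $l\le C\delta^{1/2}$ unless they are close, and the double integral of the kernel is $O(\delta^{3/2})$. Sum over $O(t^2)$ pairs of segments.

(b) Put $l=c/Q$ with $c$ small. We claim that one trajectory has a segment of length $l$ which is not close to the other. Suppose not. Then a lift of $\gamma'$ meets lifts of $\gamma$ at phase space distance at most $\delta^{1/2}$ at least once in every time interval of length $l$. Successive encounters involve the same lift, because $\gamma$ is nonrecurrent. Hence both ends of $\gamma'$ lie within $2l$ of one lift of $\gamma$, and $\ell_{\gamma'}\le\ell_\gamma+4l$.

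By symmetry $|\ell_\gamma-\ell_{\gamma'}|\le4l$, so the ends of the two lifts agree within $10l$. Distinct lifts of the points $x_i$ are farther apart than this. Thus $\gamma=\gamma'$, which proves the claim.

Let $\gamma_1\subset\gamma'$ be such a segment. All coordinates are nonnegative, so (a) gives

$$\langle e_{\gamma'},e_{\gamma_1}\rangle\ge\frac{|a_{\gamma_1}|}{|a_{\gamma'}|}\ge\frac{c}{tQ^{1/2}},\qquad\langle e_\gamma,e_{\gamma_1}\rangle\lesssim(\delta Q)^{1/2}.$$

Therefore $1-\langle e_\gamma,e_{\gamma'}\rangle=\frac12|e_\gamma-e_{\gamma'}|^2\ge Q^{-2}$.

(c) Let $|y|\le4\eta\delta^{-2}$. The function $v=u_y/f$ satisfies $|v|\le\frac12$ and has Lipschitz constant $\Lambda\le C|y|/\delta$. Testing with $\gamma$ gives $R_\gamma\le0$. In Fermi coordinates $(z_1,z_2)$ along a lift of $\gamma$, we have $ds\ge\cosh(\kappa z_2)|dz_1|$, where $\kappa^2=1/A$. Moreover,

$$(1+v)\cosh\kappa z_2\ge1+v(z_1,0)-\Lambda|z_2|+\tfrac14\kappa^2z_2^2\ge1+v(z_1,0)-\Lambda^2/\kappa^2 .$$

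Hence $R_\gamma\ge-Ct|y|^2/\delta^2$. As an infimum of affine functions, $\ell_\gamma(y)$ is concave. The bound on the concave function $R_\gamma$ therefore gives a Lipschitz constant $Ct\eta\delta^{-4}\le\delta^5$ on the ball of half the radius. ∎

Let $\zeta,\zeta'$ be independent standard Gaussian vectors and put $u=u_{\eta\zeta+\eta'\zeta'}$. The law of $u$ is the same for all $f\in\mathcal G_\nu$. Set $K=\lfloor Q\rfloor$ and $T_k=T_0+k/K$ for $0\le k<K$. Let $m_{ij}=1$ for $i\ne j$ and $m_{ii}=2$.

**Proposition.** *Fix $f\in\mathcal G_\nu$. For all $T_0\in[t,t+1/K]$ outside a fraction $\lesssim1/Q$, one of the following holds.*

*(i) $\Pr(f+u\in\mathcal G_\nu)\lesssim1/Q$.*

*(ii) There are deterministic $h_*$ and $c_i\in[1/A,A]$, and a coupling with independent standard exponential variables $E_{ijk}$, $i\le j$, such that outside probability $\lesssim1/Q$ the action matrices of $f+u$ satisfy*

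$$\max_{i\le j,\,k}\Big|\frac{c_ic_je^{h_*T_k}}{m_{ij}}\big(\Sigma_{ij}(T_k)-T_k\big)-E_{ijk}\Big|\le Q^{-4}.$$

*Proof.* We freely discard events of probability $\lesssim1/Q$. There are at most $Q^2$ indices $\alpha=(i,j,k)$, and we write $T_\alpha=T_k$. Set

$$\sigma_\gamma=\eta|a_\gamma|,\quad\sigma'_\gamma=\eta'|a_\gamma|,\quad\epsilon_0=t^3\eta\delta^{1/2},\quad\epsilon_1=\eta\delta^2,\quad w=t^3Q^{30}\Delta,\quad L_\gamma=\ell_\gamma(\eta\zeta).$$

**Step 1: relevant trajectories.** We may assume $|\zeta|,|\zeta'|\le\delta^{-2}$. The perturbation is then uniformly small, so only original lengths in $[t-1,t+2]$ matter. By a union bound, we may also assume $|\langle e_\gamma,\zeta\rangle|,|\langle e_\gamma,\zeta'\rangle|\le t$ for all these trajectories. Lemma 3 gives $|L_\gamma-\ell_\gamma|\le\epsilon_0/4$, and the final length is

$$L_\gamma+\sigma'_\gamma\langle e_\gamma,\zeta'\rangle+O(\delta\Delta).\tag{4}$$

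It lies within $w/2$ of $L_\gamma$.

Call $\gamma$ a *candidate* for $\alpha$ if it joins $x_i,x_j$ and $|\ell_\gamma-T_\alpha|\le\epsilon_0$. Call it *active* if also $|L_\gamma-T_\alpha|\le w$. The candidate sets are disjoint, and each has size $O(\epsilon_0/\Delta)$. By Lemma 2(a), the total number of close pairs of candidates is $\lesssim Q^{-96}(\epsilon_0/\Delta)^2$. By Lemma 2(b) and Markov's inequality in $T_0$, we may assume that there are at most $Q^{-97}\epsilon_0/\Delta$ recurrent candidates.

**Step 2: one- and two-point densities.** Extend $R_\gamma$ outside its ball by composing with the nearest-point projection. For a candidate,

$$(L_\gamma-\ell_\gamma)/\sigma_\gamma=\langle e_\gamma,\zeta\rangle+r_\gamma(\zeta),\qquad|r_\gamma|\le\delta^2,\quad\operatorname{Lip}r_\gamma\le\delta^4 .$$

Condition on the component of $\zeta$ orthogonal to $e_\gamma$ and change variables. Within distance $\epsilon_1$ of $T_\alpha$, the density of $L_\gamma$ is

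$$(1+O(\delta))\,\varphi_{\sigma_\gamma}(T_\alpha-\ell_\gamma)\lesssim1/\epsilon_0,\tag{5}$$

where $\varphi_\sigma$ is the centered Gaussian density of variance $\sigma^2$.

For two distinct nonrecurrent candidates, do the same in the plane spanned by $e_\gamma,e_{\gamma'}$. By Lemma 3(b), the remainder is $\delta^3$-Lipschitz in the coordinates $\langle e_\gamma,\zeta\rangle,\langle e_{\gamma'},\zeta\rangle$, and the joint density of $(L_\gamma,L_{\gamma'})$ is $\lesssim Q/\epsilon_0^2$. If the pair is not close, the correlation of these coordinates is $\lesssim\delta^{1/2}$. On the stated intervals the joint density is then $1+O(\delta^{1/3})$ times the product of the densities (5).

The expected number of active candidates is therefore $\lesssim Q^{32}$. For active recurrent candidates it is $\lesssim Q^{-67}$, and for close pairs of active nonrecurrent candidates it is $\lesssim Q^{-35}$. So we may assume that at most $Q^{33}$ candidates are active, that none of them is recurrent, and that no two of them are close.

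**Step 3: the local density of lengths.** Sums now run over the nonrecurrent candidates for $\alpha$. Define the deterministic number

$$\rho_\alpha=\sum\varphi_{\sigma_\gamma}(T_\alpha-\ell_\gamma)\lesssim1/\Delta.$$

Let $\phi_\gamma$ be probability densities on $[-\epsilon_1,\epsilon_1]$ bounded by $CQ^{-30}/\Delta$, and let $S=\sum\phi_\gamma(L_\gamma-T_\alpha)$. By (5), $\mathbb ES=(1+O(\delta))\rho_\alpha$. Separating diagonal terms, pairs that are not close, and close pairs gives

$$\Delta^2\operatorname{Var}S\lesssim Q^{-30}+\delta^{1/3}+Q^{-95}\lesssim Q^{-30}.$$

By Chebyshev's inequality we may assume, for all $\alpha$ and each of the three choices of $\phi_\gamma$ used below, that

$$S=\rho_\alpha+O(Q^{-10}/\Delta).\tag{6}$$

First take the uniform densities of half-widths $\epsilon_1/2\pm w$. Recurrent candidates contribute negligibly, by (5) and Markov's inequality. Hence the number of final lengths within $\epsilon_1/2$ of $T_\alpha$ is $\epsilon_1(\rho_\alpha+O(Q^{-10}/\Delta))$.

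If no retained outcome has $f+u\in\mathcal G_\nu$, then (i) holds. Otherwise fix one such outcome and apply Lemma 1(a) to that metric. With its entropy $h_*$ and its values $c_i=c(x_i)$, we obtain

$$\rho_\alpha=(1+O(Q^{-10}))\,c_ic_je^{h_*T_k}/m_{ij}\asymp1/\Delta.\tag{7}$$

The factor $m_{ii}=2$ appears because Lemma 1 counts both orientations of a loop. Both sides of (7) are deterministic.

Finally, take $\phi_\gamma$ to be $\varphi_{\sigma'_\gamma}$ restricted to $[-w,w]$ and normalized. Then (6) gives

$$\sum_{\gamma\text{ active for }\alpha}\varphi_{\sigma'_\gamma}(T_\alpha-L_\gamma)=(1+O(Q^{-10}))\rho_\alpha.\tag{8}$$

**Step 4: independence.** Condition on $\zeta$. For active $\gamma$, the variables $\langle e_\gamma,\zeta'\rangle$ have a covariance matrix at Hilbert–Schmidt distance $\lesssim Q^{33}\delta^{1/2}$ from the identity. By Pinsker's inequality, we may replace them by independent standard Gaussians. Omit the error term in (4) for the moment.

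For $0\le x\le t^2$, an active length falls in $[T_\alpha,T_\alpha+x/\rho_\alpha]$ with probability

$$p_\gamma=(1+O(Q^{-29}))\,\frac{x}{\rho_\alpha}\,\varphi_{\sigma'_\gamma}(T_\alpha-L_\gamma)\lesssim Q^{-30}.$$

Let $Y_\alpha$ be $\rho_\alpha$ times the distance from $T_\alpha$ to the first active length above it. These variables are independent, and (8) gives

$$\Pr(Y_\alpha>x)=\prod(1-p_\gamma)=e^{-x}+O(Q^{-9}).$$

Couple $Y_\alpha$ to an exponential variable $E_\alpha$ by quantiles. We may assume that all $E_\alpha\le4\log Q$, and then $|Y_\alpha-E_\alpha|=O(Q^{-5})$.

Inactive trajectories end farther than $w/2$ from $T_\alpha$, so they do not affect the minimum. Outside probability $\lesssim Q^{33}\delta$, no active length lies within $C\delta\Delta$ of its cutoff. Restoring the error in (4) then changes $Y_\alpha$ by $O(\delta)$. Together with (7), this proves (ii). ∎

*GOE behavior of the spectrum.* The limiting matrix has independent elements, but its mean has unbounded norm. We adapt the usual universality argument to this case.

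**Lemma 4.** *Let $H$ be symmetric with*

$$H_{ij}=\theta+N^{-1/2}m_{ij}E_{ij}/(c_ic_j),$$

*where $\theta\ge0$, $c_i\in[1/A,A]$, and the $E_{ij}$, $i\le j$, are independent standard exponentials. Uniformly in $\theta$ and the $c_i$,*

$$\mathbb E\sup_{\|H'-H\|\le N^{-2}}\mathcal D_r(H')\longrightarrow0 .$$

*The same holds if all $c_i=1$ and $m_{ii}$ is replaced by $0$.*

*Proof.* For $\theta\ge N^{10}$, the Schur complement shows that, with high probability, all eigenvalues but the largest are within $O(N^{-8})$ of those of the compression to $(1,\dots,1)^\perp$. So we may assume $\theta\le N^{10}$. Write $H=W+A_0+A_1$, where $W$ is centered, $A_0$ is diagonal and bounded, and $A_1$ has rank at most two.

**Local law.** We use the following result [14]. Suppose $W$ has independent centered entries with variances $\asymp1/N$, and all moments of $\sqrt NW_{ij}$ are bounded. Then there is a deterministic matrix $M(z)$ whose normalized trace is the Stieltjes transform of a uniformly Hölder density $\rho$, with uniformly bounded support. In the bulk $\rho(\operatorname{Re}z)\ge\rho_0>0$, for $N^{-1+\epsilon}\le\operatorname{Im}z\le10$, we have $\|M\|\le C$ and $\operatorname{Im}M\ge c$. Moreover, $G_0=(W+A_0-z)^{-1}$ satisfies

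$$\langle v,(G_0-M)v'\rangle=O(N^{-\epsilon/3})$$

for deterministic unit vectors, outside a probability smaller than any power of $1/N$. For constant off-diagonal variance, the diagonal variances may vanish [15].

Write $A_1=UJU^T$, with $U$ having orthonormal columns and $J$ real symmetric and invertible. Then

$$G=(H-z)^{-1}=G_0-G_0U(J^{-1}+U^TG_0U)^{-1}U^TG_0 .$$

The matrix in parentheses has imaginary part at least $c/2$. So $|G_{ij}|\le C$, whatever the size of $J$. The standard monotonicity of $\operatorname{Im}z\cdot\max(1,\max|G_{ij}|)$ gives $|G_{ij}|\le CN^{2\epsilon}$ at $\operatorname{Im}z=N^{-1-\epsilon}$.

By interlacing, $H$ also has local density $\rho$. With high probability, for all bulk indices,

$$\lambda_{k+n_0}-\lambda_{k-n_0}=(1+o(1))\frac{2n_0}{N\rho(\lambda_k)}.\tag{9}$$

Only a fraction $O(\rho_0)+o(1)$ of the indices lies outside the bulk. By (9), perturbations of norm $O(N^{-2})$ change bulk spacings $s_k$ by $o(1)$. It therefore suffices to treat $H$ itself.

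**Gaussian component.** Put $\vartheta=N^{-3/4}$. Replace $W$ by $\sqrt{1-\vartheta}\,W+\sqrt\vartheta\,W^G$, where $W^G$ is independent and Gaussian with the same variances. In the zero-diagonal case, take $W^G$ to be GOE. The resulting matrix has the form $V+\sqrt{c\vartheta}\,\mathrm{GOE}$ with independent summands, and the local law applies to $V$.

Fix a bulk energy $E$, which may depend on $N$. With high probability, $\|V\|\le N^C$ and the Stieltjes transform of $V$ satisfies $\operatorname{Im}m_V\asymp1$ for $|\operatorname{Re}z-E|\le N^{-1/4}$ and $N^{-9/10}\le\operatorname{Im}z\le10$. Under these hypotheses, the theorem of Landon, Sosoe and Yau [16] gives convergence of all correlation functions at $E$ to those of the GOE, after scaling by the free convolution density.

That density is $\rho(E)+o(1)$. Indeed, it equals $\pi^{-1}\operatorname{Im}m_V$ at a point $E+o(1)$ of imaginary part $\asymp\vartheta$ [16]. The deterministic densities of $V$ and $H$ are uniformly close, since they are uniformly Hölder and $\|V-H\|=O(\sqrt\vartheta)$ with high probability.

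**Comparison.** We remove the Gaussian component by entrywise replacement [17]. For $\phi\in C_c^\infty$, consider $\exp\big(i\sum_k\phi(N(\lambda_k-E))\big)$. Convolving $\phi$ with a Poisson kernel of width $N^{-\epsilon}$ changes the sum by $O(N^{-\epsilon/2})$. The smoothed sum is an integral of $N^{-1}\operatorname{Im}\operatorname{Tr}G$ at height $N^{-1-\epsilon}$. Its first five derivatives in any entry are $O(N^{C\epsilon})$, because the resolvent bounds hold for every intermediate matrix.

The first two moments of the entries agree. The third and fourth differ by $O(\vartheta N^{-3/2})$. Taylor expansion gives a total error

$$O\big(N^{2+C\epsilon}(\vartheta N^{-3/2}+N^{-5/2})\big)=o(1).$$

In the zero-diagonal case, the unequal diagonal variances add only $O(\vartheta N^{C\epsilon})$. Thus the points $y_k=N\rho(E)(\lambda_k-E)$ converge to the GOE bulk process, uniformly in bulk energies.

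**A single spectrum.** Let $\phi\ge0$ be continuous and compactly supported on $\mathbb R^r$, with mean $\bar\phi$ under the GOE spacing law. Put

$$Z_l(E)=l^{-1}\sum_{y_k\in[0,l]}\phi(y_{k+1}-y_k,\dots,y_{k+r}-y_{k+r-1}).$$

The GOE bulk process is ergodic, since its correlation functions factorize at large separation [11]. Hence $\mathbb E(\bar\phi-Z_l(E))_+\to0$ as first $N\to\infty$ and then $l\to\infty$.

Integrate against $\rho(E)\,dE$ over the bulk. Each index is counted on a set of measure at most $(1+o(1))l/N$. By (9), the integral of $Z_l$ is at most the empirical mean of $\phi(s_k,\dots,s_{k+r-1})$, plus $o(1)$. Letting $\rho_0\to0$, this empirical mean is at least $\bar\phi-o(1)$ in probability. Both laws have mass one, so these lower bounds imply weak convergence in probability. ∎

*Proof of Theorem 1.* Fix $r$ and $\epsilon>0$. Let $\mathcal B$ be the set of $f\in\mathcal G_\nu$ with $\int_t^{t+1}\mathcal D_r(\Sigma(T))\,dT>\epsilon$.

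In case (ii) of the Proposition, the matrices $N^{-1/2}e^{h_*T_k}\Sigma(T_k)$ are within $N^{-2}$ in norm of $K$ independent matrices of the type in Lemma 4. For $N\ge N_0(\epsilon,r,A)$, Chebyshev's inequality shows that $K^{-1}\sum_k\mathcal D_r(\Sigma(T_k))>\epsilon/2$ has probability $\lesssim1/Q$. If $f+u\in\mathcal B$, this inequality holds for at least a fraction $\epsilon/4$ of the values of $T_0$. Averaging over $T_0$, and including case (i), gives

$$\Pr(f+u\in\mathcal B)\lesssim1/Q\qquad\text{for every }f\in\mathcal G_\nu.\tag{10}$$

To remove the perturbation, write $u=v-v'$, where $v,v'$ are independent copies of $u/\sqrt2$. Then $\mathbb E\|v\|_{C^s}\le C\eta\delta^{-s-1}\le\delta$. Draw $f$ independently from $\mathsf P$. Using (2), Jensen's inequality conditionally on $f$, and (2) again,

$$\begin{aligned}\mathsf P(\mathcal B)^2&\le\Pr(f+v\in\mathcal B)^2+C\delta\\&\le\Pr(f+v\in\mathcal B,\ f+v'\in\mathcal B)+C\delta\\&\le\Pr(f+u\in\mathcal B,\ f\in\mathcal B)+C\delta\ \lesssim\ 1/Q,\end{aligned}$$

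where the last step is (10).

Sum over the $O(t)$ classes and over $N_0\le N\le Q^{1/a_0}$. The total probability is $\lesssim Q^{-1/4}=e^{-qt/4}$, which is summable in $t$. By the Borel–Cantelli lemma, for almost every $f\in\mathcal G$ the integral exceeds $\epsilon$ for only finitely many pairs $(N,t)$ with $N\ge N_0$ and integer $t\ge(a_0/q)\log N$. Every unit interval is covered by two integer intervals. Taking countably many $\epsilon$, $r$ and $A$ proves the theorem, with $C_f=2a_0/q$. ∎

*Integrable motion on the torus.* We now prove Theorem 2. Here $\lesssim$ hides powers of $\log\tau$. Put

$$Q=\tau^q\ge N,\quad\delta=Q^{-100},\quad\sigma=Q^{30}T/\tau^2,\quad w=Q^{30}(\log\tau)^2/\tau,$$

with $q=q(s)$ small. Choose $O(1/\delta)$ smooth bumps $\psi_m$ at scale $\delta$, supported on arcs of length at most $\delta$, with $\sum\psi_m^2=1$. Let $\Xi=\sum\zeta_m\psi_m$, with independent standard Gaussians $\zeta_m$.

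Add $Q^{30}\Xi/\tau^2$ to $\log f$. By (2), this changes its law by $o(1)$ in total variation. The same is true after conditioning, because $f+f''>0$ is an open condition and the perturbation tends to zero in $C^2$. We may therefore fix $f$ and study the perturbed system.

For $i<j$, the trajectories are the vectors $v\in x_j-x_i+\mathbb Z^2$. Call $v$ active if $|F(v)-T|\le w$. With high probability, only active vectors end within $w/2$ of $T$, and their new lengths are

$$F(v)+\sigma\,\Xi(\arg v)+O(\tau^{-2}).$$

We verify the two inputs of Step 4.

**Local density.** Let $\Omega=\{F\le1\}$ and $S(z)=\sum_{v\in z+\mathbb Z^2}\varphi_\sigma(T-F(v))$. Its mean over the torus is $2|\Omega|T$, up to a negligible error. Since $\partial\Omega$ has positive curvature, stationary phase in polar coordinates bounds its Fourier coefficient at $n\ne0$ by

$$C\tau^{1/2}\min\big(|n|^{-1/2},\ \sigma^{-1}|n|^{-3/2}\big).$$

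The second bound uses one radial integration by parts. Parseval's identity gives $\operatorname{Var}S\le C\tau/\sigma\le C\tau^2Q^{-30}$. With high probability, $S(x_j-x_i)=(1+O(Q^{-10}))\,2|\Omega|T$ for all $i<j$. This is the analogue of (8).

**Independent displacements.** The displacements are exactly independent unless two active directions agree within $\delta$ modulo $\pi$. For two different index pairs, the differences $x_j-x_i$ are independent and uniform. The expected number of coincidences between them is $O(\delta\tau^2w^2)$.

For a single index pair, write the vectors as $v$ and $v+n$, with $n\in\mathbb Z^2\setminus\{0\}$. Averaging over the endpoints and $T$ bounds the expected number by $(2w/\tau)\sum_n|U_n|$. Here $U_n$ consists of those $v$ with $|v|\asymp\tau$ and $|F(v+n)-F(v)|\le2w$ for which the two directions agree within $\delta$ modulo $\pi$. By convexity, $F(v+n)-F(v)$ is monotone along lines parallel to $n$.

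For nearly parallel vectors, $|n|\le C\delta\tau$ and $n$ is nearly tangent to a level curve of $F$. The derivative along $n/|n|$ is then at least $c|n|/\tau$, so the area is $O(w\tau^2/|n|)$. For nearly opposite vectors, $|n|\le C\tau$ and $v=-n/2+O(\delta\tau)$. The derivative is at least $c$, so the area is $O(\delta\tau w)$.

Summing over $n$ again gives an expectation $O(\delta\tau^2w^2)$. The probability of any coincidence is therefore $\lesssim N^4\delta Q^{60}\le Q^{-36}$.

Step 4 now applies. With high probability, the variables $2|\Omega|T(\Sigma_{ij}-T)$, $i<j$, are within $Q^{-4}$ of independent standard exponentials. All diagonal elements of $\Sigma$ are equal, so replacing them by $T$ only shifts the spectrum. The zero-diagonal case of Lemma 4 completes the proof. ∎

*Discussion.* For the rule (1), we have proved the GOE spacing statistics conjectured in [2] on almost every negatively curved surface. The result covers any fixed number of consecutive spacings of an individual matrix, and needs only trajectories of length $O(\log N)$. Four remarks delimit it.

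(i) A selection rule is necessary. By Lemma 1(a), lengths become arbitrarily dense. An unrestricted choice of trajectories can therefore approximate any symmetric matrix, up to adding a common constant to its elements.

(ii) Some exceptional cases are unavoidable. If an isometry of order three permutes the points freely, two thirds of the eigenvalues occur in degenerate pairs.

(iii) Gaussian matrix elements are not needed, and neither is chaos. Our elements are asymptotically exponential, and universality comes from their independence. Theorem 2 shows that GOE spacings alone cannot certify chaotic dynamics. Chaos enters through the time scale that suffices: logarithmic in $N$ on the surface, and polynomial on the torus. We do not claim that these scales are optimal.

(iv) The stadium billiard, and the selection by number of rebounds used in [2,3], are not covered. Nor does our argument exhibit an explicit surface for which Theorem 1 holds.
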